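\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\bar F}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\title{\bf The margins of a smooth spatial process determine its extremal dependence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether an environmental process is asymptotically dependent or asymptotically independent is usually regarded as a question about its copula, to be answered within a parametric family. We show that for smooth stationary processes the answer can be read from the margins, with no model for the copula. The results cover nonnegative fields observed through a Gaussian footprint of any width, and band-limited fields whose lower tail does not dominate the upper one. If the marginal shape parameter $\xi$ is positive, the process is asymptotically dependent at short range. If $\xi\leq0$, it is asymptotically independent, unless its extreme events are spatially flat. Quasi-analyticity is exactly the smoothness that this requires. For $\xi\leq 0$ we find a universal local limit, whose spatial scale is fixed by the margins and whose only free ingredient is the law of a random matrix. For $\xi>0$ we prove that the Smith model has the weakest extremal dependence that a Gaussian footprint allows. Choosing the dependence class thus reduces to a univariate problem.
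\end{abstract}

\section{Introduction}

The probability that an extreme event affects several places at once is estimated by extrapolation. Classically, this relies on max-stable or generalized Pareto limits \citep[Chapter 9]{dHF}. For a stationary process $X$ with marginal distribution $F$, the relevance of these limits is judged from
\begin{align*}
\chi_u(h)=\Pr\{X(h)>x_u\mid X(0)>x_u\},\qquad x_u=F^{-1}(u).
\end{align*}
A positive limit as $u\to1$ is called \emph{asymptotic dependence}, and a zero limit \emph{asymptotic independence}. The two classes give very different extrapolations. Empirical versions of $\chi_u(h)$ tend to fall as $u$ grows, but seldom reveal where they will end \citep{HOW}.

\citet{HW} responded with a copula family in which a parameter $\delta$ moves the process from one class to the other at the interior value $1/2$. They compared its role to that of the shape parameter $\xi$ of the generalized extreme-value distribution. Later constructions allow the class to change with distance \citep{HHB,Shi}. In this approach the margins are transformed away, and any conclusion about the class depends on the chosen family.

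Within particular models, the class is known to be related to the heaviness of a tail. Heavy tails favor asymptotic dependence, and light tails asymptotic independence, for elliptical laws \citep{HL02}, for densities with level sets of a common shape \citep{BN}, and for random scale constructions \citep{WTDE,EOW}. A more recent literature rescales space to describe how exceedance regions shrink \citep{CDO,SOF}. Its general results take the existence of a rescaling, or of a rescaled limit, as a hypothesis. \citet{Campbell} compute the rescaling for a catalogue of fields, and find that it is either constant or of order $|\log(1-u)|^{-1/2}$.

This paper shows that these patterns are consequences of stationarity and smoothness. No Gaussian, mixture or storm representation is assumed. There are three main results.
\begin{itemize}
\item For a process of finite resolution whose extreme events are not flat, asymptotic independence is equivalent to rapid variation of the marginal tail (Theorem~\ref{thm:class}). The class therefore changes at $\xi=0$. The statement fails in every Denjoy--Carleman class that is not quasi-analytic (Proposition~\ref{prop:sharp}).
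\item For $\xi\leq0$, the process near an exceedance has an explicit limit as soon as its normalized Hessian has one (Theorem~\ref{thm:local}). Its spatial scale is the square root of the ratio of the generalized Pareto scale to the threshold.
\item Nonnegative fields seen through a Gaussian footprint obey a comparison inequality of Slepian type, whatever their law (Theorem~\ref{thm:smith}). For $\xi>0$ it gives sharp bounds on extremal dependence at any number of sites.
\end{itemize}

Section~\ref{sec:model} sets out the assumptions, results and examples. Section~\ref{sec:inf} describes the consequences for inference, and Section~\ref{sec:disc} the limitations. The proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

\subsection{Working on the scale of the data}

Smoothing acts on a physical variable, so we leave the margins untransformed. Let $\{X(s):s\in\R^d\}$ be strictly stationary with infinitely differentiable paths. Its marginal distribution $F$ has upper endpoint $x_F\in(0,\infty]$, and is continuous on $[x_0,\infty)$ for some $x_0\in(0,x_F)$. Write $\Fb=1-F$, let $B_K$ be the closed ball of radius $K$ about the origin, and let $\varphi_r$ be the $N(0,r^2I)$ density on $\R^d$.

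We call $F$ \emph{light-tailed} if its tail is rapidly varying, that is,
\begin{align*}
\Fb(\lambda x)/\Fb(x)\to0\quad\text{as }x\uparrow x_F,\quad\text{for every }\lambda>1.
\end{align*}
We say that $F$ has \emph{shape} $\xi$ if, for some scale function $a(x)>0$,
\begin{align}
\Fb\{x+a(x)y\}/\Fb(x)\to(1+\xi y)_+^{-1/\xi},\qquad y>0,\quad x\uparrow x_F,\label{eq:gpd}
\end{align}
with the limit read as $e^{-y}$ when $\xi=0$. Such an $F$ is light-tailed exactly when $\xi\leq0$. This includes the lognormal law as well as bounded laws. The relative mean excess is
\begin{align*}
e(x)=\E\{X(0)-x\mid X(0)>x\}/x.
\end{align*}
It tends to zero for light tails, and stays bounded when $\xi<1$.

Throughout, $X$ is called \emph{asymptotically independent} if
\begin{align}
\int_{B_K}\chi_u(h)\dd h\to0\quad\text{as }u\to1,\quad\text{for every }K.\label{eq:AI}
\end{align}
The integral is the expected volume of the exceedance region in $B_K$, given an exceedance at the origin. For isotropic processes with $d\geq2$, \eqref{eq:AI} is equivalent to $\chi_u(h)\to0$ for every $h\neq0$; see Lemma~\ref{lem:iso}. Without isotropy a null set of lags must be ignored, as periodic processes show.

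\subsection{Construction}\label{sec:constr}

Let $M_0=1,M_1,M_2,\ldots$ be positive numbers with $M_n/M_{n+1}$ nonincreasing. Writing $\partial_v$ for the derivative in direction $v$, define the Denjoy--Carleman norms
\begin{align*}
\|f\|_K=\sup\{|\partial_v^nf(s)|/M_n:\ n\geq0,\ |v|=1,\ s\in B_K\}.
\end{align*}
The first assumption is that events of size $x$ have derivatives of order $x$:
\begin{align}
\lim_{C\to\infty}\limsup_{x\uparrow x_F}\ \Pr(\|X\|_1>Cx)/\Fb(x)=0.\tag{R}\label{R}
\end{align}
We say that $X$ has \emph{finite resolution} if \eqref{R} holds for a \emph{quasi-analytic} sequence, meaning one with $\sum_nM_n/M_{n+1}=\infty$. Analytic functions correspond to $M_n=b^nn!$. Finite resolution can be a consequence of how the process is observed.

\begin{prop}\label{prop:res}
Suppose that $\limsup_{x\uparrow x_F}e(x)<\infty$ and that one of the following holds.
\begin{enumerate}
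\item[(a)] \emph{Gaussian footprint:} $X(s)=\int\varphi_r(s-t)\,N(\mathrm dt)$, where $r>0$ and $N$ is any stationary nonnegative random measure.
\item[(b)] \emph{Band-limited process:} $X=J*X$ for a kernel $J$ with smooth, compactly supported Fourier transform, and $\Pr\{X(0)<-C_0y\}\leq C_0\Fb(y)$ for some $C_0\geq1$ and all $y\geq x_0$.
\end{enumerate}
Then $X$ has finite resolution. More precisely, there are constants $b$ and $C$ such that, with $M_n=b^n\sqrt{n!}$,
\begin{align}
\Pr\{\|X\|_1>(C+t)x\}\leq Ce(x)\Fb(x)/t,\qquad t>0,\quad x_0\leq x<x_F.\label{eq:quant}
\end{align}
\end{prop}

In (a) the underlying field $N$ may be arbitrarily rough and the footprint arbitrarily narrow. The identity in (b) holds for every square-integrable stationary process with bounded spectrum.

The second assumption excludes extreme events that are flat over all of space. We call $X$ \emph{localized} if
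\begin{align}
\lim_{\varepsilon\downarrow0}\limsup_{x\uparrow x_F}\ \Pr\Big\{\sup_{|s|\leq1/\varepsilon}|X(s)/x-1|<\varepsilon\ \Big|\ X(0)>x\Big\}=0.\tag{L}\label{L}
\end{align}

\begin{prop}\label{prop:loc}
Let $F$ be light-tailed. Either of the following implies \eqref{L}.
\begin{enumerate}
\item[(L1)] The quantiles $\bar x_u$ of the average of $X$ over some ball satisfy $\limsup_{u\to1}\bar x_u/x_u<1$.
\item[(L2)] $X(0)$ and $X(h)$ are independent for some lag $h$.
\end{enumerate}
\end{prop}

The ratio in (L1) is the areal reduction factor of hydrology. It involves only two univariate distributions.

\subsection{Dependence properties}

The main result needs no domain of attraction, and holds along any sequence of thresholds.

\begin{thm}\label{thm:class}
Let $X$ be localized and of finite resolution, and let $u_n\to1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Fb(\lambda x_{u_n})/\Fb(x_{u_n})\to0$ for every $\lambda>1$;
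\item[(ii)] $\int_{B_K}\chi_{u_n}(h)\dd h\to0$ for every $K$.
\end{enumerate}
If $X$ is isotropic and $d\geq2$, they are also equivalent to $\chi_{u_n}(h)\to0$ for every $h\neq0$. In particular, $X$ is asymptotically independent if and only if $F$ is light-tailed.
\end{thm}

\begin{cor}\label{cor:xi}
Let $X$ have finite resolution and marginal shape $\xi$. If $\xi>0$, then $\lim_{h\to0}\liminf_{u\to1}\chi_u(h)=1$. If $\xi\leq0$ and $X$ is localized, then $X$ is asymptotically independent.
\end{cor}

The mechanism is as follows. With heavy tails, an exceedance overshoots the threshold by a fixed fraction, and a bounded relative gradient carries it to nearby sites. With light tails, $X/x$ barely rises above one. An exceedance region of positive volume must then be a plateau, and a quasi-analytic function with a plateau is constant.

A common modeling aim is asymptotic dependence at short range together with $\eta(h)<1$ at long range, where $\eta$ is the coefficient of \citet{LT}. The next corollary rules this out for the usual light-tailed margins.

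\begin{cor}\label{cor:nogo}
Let $X$ be as in Proposition~\ref{prop:res}. Suppose that $\xi<0$, or that $F$ is light-tailed with $x_F=\infty$ and $-\log\Fb$ regularly varying. If $\chi_u(h_0)=O\{(1-u)^\kappa\}$ for some $\kappa>0$ at a single lag $h_0$, however large, then $X$ is asymptotically independent.
\end{cor}

The smoothness assumption is sharp on the Denjoy--Carleman scale.

\begin{prop}\label{prop:sharp}
Suppose that $\sum_nM_n/M_{n+1}<\infty$. For every $\xi\leq0$ there is a stationary, isotropic, finitely dependent process with shape $\xi$ that satisfies \eqref{R} and \eqref{L}, and has $\liminf_{u\to1}\chi_u(h)>0$ for all $|h|\leq1$.
\end{prop}

\subsection{Further dependence properties under asymptotic independence}

For $\xi\leq0$, the distance $\rho(x)=\{a(x)/x\}^{1/2}$ tends to zero. On this scale, determined by the margins alone, the process has a universal form.

\begin{thm}\label{thm:local}
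Let $F$ have shape $\xi\in(-2/d,0]$, and let \eqref{R} hold with the norm restricted to derivatives of order at most three. Suppose that, given $X(0)>x$, the matrix $-\nabla^2X(0)/x$ converges in distribution to $A$ as $x\uparrow x_F$. Then $A$ is positive semidefinite and, given $X(0)>x$,
\begin{align}
\frac{X\{\rho(x)s\}-x}{a(x)}\ \to\ Y(s)=Y_0+Z^TA^{1/2}s-\tfrac12s^TAs\label{eq:local}
\end{align}
in distribution in $C(\R^d)$. The pair $(Y_0,Z)$ is independent of $A$. Its density on $(0,\infty)\times\R^d$ is proportional to
\begin{align}
e^{-y-|z|^2/2}\quad(\xi=0),\qquad\{1+\xi(y+|z|^2/2)\}_+^{-1/\xi-1-d/2}\quad(\xi<0).\label{eq:dens}
\end{align}
Hence $\chi_u\{\rho(x_u)h\}\to\Pr\{Y(h)>0\}$, locally uniformly in $h$. For $\xi=0$ this limit is $\E[2\bar\Phi\{(h^TAh)^{1/2}/2\}]$, where $\bar\Phi$ is the standard normal survivor function.
\end{thm}

The normalized Hessian is tight by \eqref{R}, so the hypothesis on it only excludes oscillation. For $\xi=0$, the gradient at an exceedance is asymptotically Gaussian given the Hessian, although nothing Gaussian has been assumed. The limit is then a mixture of the storm models of \citet{Smith}. For Gaussian fields, paraboloid peaks go back to \citet{KS} and \citet{Lindgren}. The densities \eqref{eq:dens} arise in \citet{BE}, as limits of random vectors conditioned on remote half-spaces.

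Gaussian, chi-squared and Laplace margins all have $\rho(x_u)\asymp|\log(1-u)|^{-1/2}$. This accounts for the common exponent $1/2$ found by \citet{Campbell}. The matrix $A$ may vanish, and exceedance regions then shrink more slowly. The next result limits how slowly.

\begin{prop}\label{prop:rate}
Let $X$ be as in Proposition~\ref{prop:res}, with $F$ light-tailed, and assume (L1). For each $K$ there is $\gamma>0$ such that
\begin{align*}
\int_{B_K}\chi_u(h)\dd h=O\{e(x_u)^\gamma\},\qquad u\to1.
\end{align*}
If also $X$ is isotropic, $d\geq2$ and $\xi<0$, then for every $h\neq0$ there is $\kappa>0$ with $\chi_u(h)=O\{(1-u)^\kappa\}$. Thus $\eta(h)<1$ whenever it is defined.
\end{prop}

\subsection{Further dependence properties under asymptotic dependence}

For a Gaussian footprint, $e^{|s|^2/(2r^2)}X(s)$ is a Laplace transform, and so is log-convex. This property alone gives an exact inequality.

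\begin{thm}\label{thm:smith}
Let $X$ be any positive stationary process, not necessarily smooth, such that $\log X(s)+|s|^2/(2r^2)$ is convex. Let $p>0$ satisfy $\E\{X(0)^p\}<\infty$. Then, for all sites $s_1,\ldots,s_k$ and weights $w_1,\ldots,w_k>0$,
\begin{align*}
\E\Big\{\max_jw_jX(s_j)^p\Big\}&\leq\E\{X(0)^p\}\int\max_jw_j\varphi_{r/\sqrt p}(t-s_j)\dd t,\\
\E\Big\{\min_jw_jX(s_j)^p\Big\}&\geq\E\{X(0)^p\}\int\min_jw_j\varphi_{r/\sqrt p}(t-s_j)\dd t.
\end{align*}
\end{thm}

For $\xi>0$, the exponent function at $s_1,\ldots,s_k$ and the $k$-site version of $\chi$ are
\begin{align*}
V(z)=\lim_{x\to\infty}\frac{\Pr\{\max_jz_j^{-\xi}X(s_j)>x\}}{\Fb(x)},\qquad
\chi^{1:k}=\lim_{x\to\infty}\frac{\Pr\{\min_jX(s_j)>x\}}{\Fb(x)}.
\end{align*}
Both exist when the vector $\{X(s_j)\}_{j\leq k}$ lies in a max-domain of attraction.

\begin{cor}\label{cor:smith}
Let $X=\varphi_r*N$, with $N$ a stationary, almost surely nonzero random measure, and let $F$ have shape $\xi>0$. Then
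\begin{align*}
\liminf_{u\to1}\chi_u(h)\geq\tfrac12e^{-|h|^2/(2\xi r^2)}\quad\text{for every }h.
\end{align*}
If $\{X(s_j)\}_{j\leq k}$ lies in a max-domain of attraction, then
\begin{align}
V(z)\leq\int\max_j\frac{\varphi_{r\sqrt\xi}(t-s_j)}{z_j}\dd t,\qquad
\chi^{1:k}\geq\int\min_j\varphi_{r\sqrt\xi}(t-s_j)\dd t>0.\label{eq:smith}
\end{align}
One process attains equality in \eqref{eq:smith} for all sets of sites simultaneously.
\end{cor}

The right-hand sides in \eqref{eq:smith} are those of the Smith model with storm width $r\sqrt\xi$. For two sites the bound on $\chi$ is $2\bar\Phi\{|h|/(2r\sqrt\xi)\}$.

\begin{rmk}
\citet{HW} assume that a process is either asymptotically dependent at all sets of sites or asymptotically independent at all of them. Corollaries~\ref{cor:xi} and~\ref{cor:smith} prove this dichotomy for localized isotropic planar processes that have a Gaussian footprint and lie in a max-domain of attraction.
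\end{rmk}

\begin{rmk}
Let $S\subset\R^2$ be compact and convex, with perimeter $L$ and area $|S|$. Letting the sites fill $S$ in Theorem~\ref{thm:smith}, and using Steiner's formula and Markov's inequality, gives
\begin{align*}
\Pr\Big\{\max_{s\in S}X(s)>x\Big\}\leq\inf_{p>0}\Big\{1+\frac{L\sqrt p}{2r\sqrt{2\pi}}+\frac{|S|\,p}{2\pi r^2}\Big\}\frac{\E\{X(0)^p\}}{x^p}.
\end{align*}
This holds at every level and in both dependence classes. The factor in braces is the Wills functional of a dilate of $S$ \citep{Vitale}. The inequalities of \citet{Mourtada} for that functional are the closest relatives of Theorem~\ref{thm:smith} that we know.
\end{rmk}

\subsection{Example models}

\begin{example}[Gaussian scale mixture]
Let $G$ be a nonconstant, band-limited, standard Gaussian process, and let $X=RG$ with $R>0$ independent of $G$ and $e(x)$ bounded. Proposition~\ref{prop:res}(b) applies. An average of $X$ over a ball has the law of $\sigma X(0)$ with $\sigma<1$, so (L1) holds. Corollary~\ref{cor:xi} recovers the known dichotomy for elliptical laws.
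\end{example}

\begin{example}[Output of a spectral model]
Let $U$ be a stationary band-limited vector field, such as the wind in a statistically homogeneous spectral simulation. Then $X=|U|^2$ is nonnegative and band-limited. If it is light-tailed and satisfies (L1), wind speed is asymptotically independent. No knowledge of the dynamics or of the joint law is needed.
\end{example}

\begin{example}[Flat events]
Let $X=R+G$, with $G$ as above and $R$ an independent unit exponential variable, as in \citet{KHG}. Then $X$ has finite resolution and $\xi=0$, yet it is asymptotically dependent. Its extremes come from $R$, and $X/x$ tends to the constant one. Hence \eqref{L} cannot be dropped.
\end{example}

\section{Inference}\label{sec:inf}

\subsection{Testing the dependence class}

For localized processes of finite resolution, the null hypothesis of asymptotic independence is $\xi\leq0$, and the alternative is $\xi>0$. The boundary is interior to the parameter space, and replicates at a single site suffice for a test. For instance, let $\hat\xi$ be the moment estimator based on the $m$ largest of $n$ independent replicates, with $m\to\infty$ and $m/n\to0$. It is consistent. At $\xi=0$, $\sqrt m\,\hat\xi$ is asymptotically standard normal under the usual second-order conditions with negligible bias \citep[Section 3.5]{dHF}.

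The results also restrict the parameter $\delta$ of \citet{HW}, if their copula is to describe the joint tail exactly. By Corollary~\ref{cor:xi}, $\delta>1/2$ if and only if $\xi>0$. In the isotropic setting of Proposition~\ref{prop:rate}, $\xi<0$ forces $\delta<1/2$.

\subsection{Extrapolation}

Under the conditions of Theorem~\ref{thm:local}, for every $K$,
\begin{align*}
\sup_{|h|\leq K}\big|\chi_{u'}\{\rho(x_{u'})h\}-\chi_u\{\rho(x_u)h\}\big|\to0,\qquad u,u'\to1,
\end{align*}
however far $u'$ lies beyond $u$. At short range, the dependence function at an unobserved level is therefore the observed one, with distances multiplied by the marginal quantity $\rho(x_{u'})/\rho(x_u)$. This controls absolute error at short lags. It does not control the relative error of small joint probabilities at a fixed lag.

\section{Discussion}\label{sec:disc}

Any copula can be combined with any margins, but most combinations do not have finite resolution. Among those that do, and whose extremes are localized, the shape parameter that separates the univariate types also separates the dependence classes. Dependence that fades at high levels is then unavoidable for light-tailed variables.

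The results have limits. They concern the smoothed process, and $\xi$ is the shape of its margins. They do not classify point values of a rough field, or averages over compactly supported windows. Outside Proposition~\ref{prop:res}, condition \eqref{R} is an assumption about extreme events that a finite sample cannot confirm. Stationarity must hold, at least after the margins are standardized in location and scale, so extremes anchored to topography are not covered. When $\xi>0$, the guaranteed dependence is very weak at distances much larger than $r\sqrt\xi$, and asymptotically independent models may still fit well there. Finally, the exponent in Proposition~\ref{prop:rate} comes from a compactness argument. An explicit value would be needed to turn it into a numerical bound on joint risk.

\appendix
\section{Proofs}\label{app}

The letters $c$ and $C$ denote positive constants that may change from line to line. By stationarity and a finite covering, \eqref{R} and \eqref{eq:quant} extend from $\|\cdot\|_1$ to every $\|\cdot\|_K$. By polarization, these norms bound all partial derivatives. We use three classical facts.
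\begin{enumerate}
\item[(F1)] \emph{Denjoy--Carleman theorem} \citep[Theorem 1.3.8]{Hormander}. Let $(M_n)$ be quasi-analytic and $|g^{(n)}|\leq CM_n$ on an interval for all $n$. If $g$ and all its derivatives vanish at one point, then $g\equiv0$. By restriction to segments, the same holds on a ball.
\item[(F2)] \emph{Remez inequality} \citep{BG}. If $P$ is a polynomial of degree at most $m$ and $S\subset B_K$ has positive measure, then $\sup_{B_K}|P|\leq(4d|B_K|/|S|)^m\sup_S|P|$.
\item[(F3)] \emph{Sublevel sets} \citep{CCW}. If $j\geq1$ and $|g^{(j)}|\geq c$ on an interval, then the subset on which $|g|\leq t$ has length at most $C_j(t/c)^{1/j}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
In case (a), $X=J*X'$ with $J=\varphi_{r/\sqrt2}$ and $X'=J*N$. Since $J\leq2^{d/2}\varphi_r$, we have $0\leq X'\leq2^{d/2}X$. Cram\'er's bound for Hermite polynomials, $|\mathrm{He}_n(y)|\leq C\sqrt{n!}\,e^{y^2/4}$, gives $|\partial_v^nJ(t)|\leq Cb^n\sqrt{n!}\,e^{-|t|^2/(2r^2)}$. In case (b), take $X'=X$. Integrating by parts $d+1$ times in the Fourier inversion formula gives $|\partial_v^nJ(t)|\leq Cb^n(1+|t|)^{-d-1}$.

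In both cases there is therefore an integrable $w\geq0$ with $\|X\|_1\leq\int w(t)|X(t)|\dd t$. Put $W=\int w$, and take $C_0=1$ in case (a). Then
\begin{align*}
\E(\|X\|_1-WC_0x)_+&\leq W\,\E\{|X(0)|-C_0x\}_+\\
&\leq W(1+C_0^2)\int_x^\infty\Fb(y)\dd y=W(1+C_0^2)\,x\,e(x)\Fb(x).
\end{align*}
Markov's inequality gives \eqref{eq:quant}, and hence \eqref{R}. The sequence is quasi-analytic because $M_n/M_{n+1}=b^{-1}(n+1)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Under (L1), let $\bar X$ be the average, and choose $\theta\in(0,1/2)$ with $\bar x_u\leq(1-2\theta)x_u$ for $u$ near one. Put $y=x(1-\theta)/(1-2\theta)$, so that $y\geq(1+\theta)x$. If $y<x_F$, taking $u=F(y)$ gives $\bar x_u\leq(1-\theta)x$. If $y\geq x_F$, the same bound holds for all $u$ near one. In either case, for $x$ near $x_F$,
\begin{align}
\Pr\{\bar X>(1-\theta)x\}\leq\Fb\{(1+\theta)x\}.\label{eq:arf}
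\end{align}
The right side is $o\{\Fb(x)\}$. For small $\varepsilon$ the event in \eqref{L} implies $\bar X>(1-\theta)x$, so \eqref{L} holds.

Under (L2), the conditional probability in \eqref{L} is at most $\Fb\{(1-\varepsilon)x\}$ once $1/\varepsilon\geq|h|$. This vanishes in the double limit, since $F$ has no atom at $x_F$.
\end{proof}

The passage from averages over lags to individual lags uses an averaging argument familiar from isotropic covariance functions \citep{Crum}.

\begin{lem}\label{lem:iso}
If $X$ is isotropic, $d\geq2$ and $h\neq0$, then $\chi_u(h)\leq C_h\{\int_{B_{2|h|}}\chi_u(t)\dd t\}^{1/6}$.
\end{lem}

\begin{proof}
Let $I(s)$ indicate that $X(s)>x_u$, and let $\bar I$ be its average over the sphere of radius $|h|$. Let $S$ and $S'$ be independent uniform points of that sphere. By isotropy and the Cauchy--Schwarz inequality,
\begin{align*}
\chi_u(h)^2=\frac{[\E\{I(0)\bar I\}]^2}{(1-u)^2}\leq\frac{\E(\bar I^2)}{1-u}=\E\{\chi_u(S-S')\}.
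\end{align*}
The density of $S-S'$ is proportional to $|t|^{-1}(4|h|^2-|t|^2)_+^{(d-3)/2}$ on $B_{2|h|}$, and lies in $L^{3/2}(\R^d)$. H\"older's inequality and $\chi_u^3\leq\chi_u$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $x_n=x_{u_n}$ and assume (i). By \eqref{R} and the Arzel\`a--Ascoli theorem, the laws of $X/x_n$ given $X(0)>x_n$ are tight in $C(\R^d)$. It suffices to prove (ii) along any subsequence on which they converge. Let $f$ have the limiting law. The portmanteau theorem gives three properties of $f$.

First, the sets $\{\|\cdot\|_K\leq C\}$ are closed, so \eqref{R} implies that almost surely $\|f\|_K<\infty$ for all $K$. Second, the event in \eqref{L} defines an open neighborhood of the constant one, so $\Pr(f\equiv1)=0$. Third, for every $h$ and $\lambda>1$,
\begin{align*}
\Pr\{f(h)>\lambda\}\leq\liminf_n\Fb(\lambda x_n)/\Fb(x_n)=0.
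\end{align*}
It follows that
\begin{align}
\limsup_n\chi_{u_n}(h)\leq\Pr\{f(h)\geq1\}=\Pr\{f(h)=1\}.\label{eq:plateau}
\end{align}

The gradient of a smooth function vanishes almost everywhere on each of its level sets. Applying this repeatedly, all derivatives of $f$ vanish almost everywhere on $\{f=1\}$. If this set has positive measure, (F1) gives $f\equiv1$. Thus $\{f=1\}$ is almost surely a null set. By Fubini's theorem, the right side of \eqref{eq:plateau} is zero for almost every $h$. Dominated convergence gives (ii).

For the converse, suppose that $X(0)>\lambda x$ and $\|X\|_1\leq Cx$. Then $X(h)>x$ whenever $|h|\leq\min\{1,(\lambda-1)/(CM_1)\}$. For such $h$,
\begin{align}
\chi_u(h)\geq\frac{\Fb(\lambda x_u)-\Pr(\|X\|_1>Cx_u)}{\Fb(x_u)}.\label{eq:lower}
\end{align}
If (i) fails, then $\Fb(\lambda x_n)\geq2c\Fb(x_n)$ along a subsequence, for some $\lambda>1$ and $c>0$. Choosing $C$ large in \eqref{R} gives $\chi_{u_n}\geq c$ on a fixed ball along this subsequence, so (ii) fails.

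The isotropic statement follows from Lemma~\ref{lem:iso} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:xi}]
For $\xi\leq0$, apply Theorem~\ref{thm:class}. For $\xi>0$ we have $\Fb(\lambda x)/\Fb(x)\to\lambda^{-1/\xi}$. Take $\lambda$ close to one and $C$ large in \eqref{eq:lower}, which did not use \eqref{L}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nogo}]
The hypothesis says that, for $y$ near $x_F$,
\begin{align}
\Pr\{X(0)>y,\ X(h_0)>y\}\leq C\Fb(y)^{1+\kappa}.\label{eq:eta}
\end{align}
Suppose that $-\log\Fb$ is regularly varying with index $\nu$, and take $y=(1-\varepsilon)x$. The right side of \eqref{eq:eta} is $\Fb(x)^{(1+\kappa)(1-\varepsilon)^\nu+o(1)}$, which is $o\{\Fb(x)\}$ for small $\varepsilon$. So \eqref{L} holds and Theorem~\ref{thm:class} applies.

Now let $\xi<0$, and suppose that \eqref{eq:AI} fails. Then there are $K\geq|h_0|$, $c>0$ and a sequence $x\uparrow x_F$ with the following property. With probability at least $c\Fb(x)$, the set $S=\{s\in B_K:X(s)>x\}$ has measure at least $c$. Put $t=x_F-x$ and $g=x_F-X$, so that $0\leq g\leq t$ on $S$.

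Letting $x\uparrow x_F$ in \eqref{eq:quant} shows that $\|X\|_K$ is bounded by a constant. Since $M_n=b^n\sqrt{n!}$, the Taylor polynomial $P_m$ of $g$ of degree $m$ satisfies $\sup_{B_K}|g-P_m|\leq C_\varepsilon\varepsilon^m$, for every $\varepsilon\in(0,1)$. Put $Q=4d|B_K|/c$ and $m=\lceil\log t/\log\varepsilon\rceil$. On the event $|S|\geq c$, (F2) gives
\begin{align*}
\sup_{B_K}g\leq Q^m(t+C_\varepsilon\varepsilon^m)+C_\varepsilon\varepsilon^m<C'_\varepsilon t^{1-\theta},\qquad\theta=\log Q/\log(1/\varepsilon).
\end{align*}
Choose $\varepsilon$ so small that $(1-\theta)(1+\kappa)>1$. Then \eqref{eq:eta} yields
\begin{align*}
c\Fb(x_F-t)\leq C\Fb(x_F-C'_\varepsilon t^{1-\theta})^{1+\kappa}.
\end{align*}
This is impossible for small $t$, because $\Fb(x_F-t)=t^{1/|\xi|+o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We use the standard construction of a bump function \citep[cf.][Theorem 1.3.5]{Hormander}. Let $\psi$ be a smooth radial probability density supported in $B_1$, and put $c_0=\int|\partial_v\psi|$. Let $a_j=c_0M_j/M_{j+1}$, $a_*=\sum_{j\geq0}a_j<\infty$ and $\psi_j(s)=a_j^{-d}\psi(s/a_j)$. Define
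\begin{align*}
g=1_{B_{a_*+1}}*\psi_0*\psi_1*\cdots.
\end{align*}
This function is radial, takes values in $[0,1]$, equals one on $B_1$, and is supported in $B_{2a_*+1}$. Placing one derivative on each of $\psi_0,\ldots,\psi_{n-1}$ gives $|\partial_v^ng|\leq\prod_{j<n}(c_0/a_j)=M_n$.

Take a homogeneous Poisson process, and delete every point that has another within distance $4a_*+3$. Let $\{T_i\}$ be the remaining points, with intensity $\mu>0$. Attach independent positive marks $R_i$ with a continuous law of shape $\xi$, and set $X(s)=\sum_iR_ig(s-T_i)$. This process is stationary, isotropic and finitely dependent, and its summands have disjoint supports. Let $D=\{g=1\}$. Since the marks are light-tailed, dominated convergence gives
\begin{align*}
\Fb(x)=\mu\int\Pr\{Rg(t)>x\}\dd t\sim\mu|D|\,\Pr(R>x).
\end{align*}
So $F$ has shape $\xi$, and \eqref{L} follows from (L2). Next, $\Pr(\|X\|_1>Cx)\leq\mu|B_{2a_*+2}|\Pr(R>Cx)$, which gives \eqref{R}. Finally, $\liminf_u\chi_u(h)\geq|D\cap(D-h)|/|D|>0$ for $|h|\leq1$.
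\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $Y_x(s)$ for the left side of \eqref{eq:local}. Unless stated otherwise, probabilities are conditional on $X(0)>x$.

\emph{Step 1: every limit is quadratic.} We have $\nabla^2Y_x(s)=\nabla^2X(\rho s)/x$. By \eqref{R}, the third derivatives of $Y_x$ are $O_p(\rho)$ on compact sets. So $Y_x$ differs from its second-order Taylor polynomial by $o_p(1)$ in $C^2(B_K)$. Since the margins are equal,
\begin{align}
\limsup_{x\uparrow x_F}\Pr\{Y_x(s)>y\}\leq(1+\xi y)_+^{-1/\xi},\qquad s\in\R^d,\ y>0.\label{eq:marg}
\end{align}
Apply this at the coordinate unit vectors and their negatives. As $Y_x(0)>0$ and the Hessian is tight, $\nabla Y_x(0)$ is tight. Every sequence of thresholds thus has a subsequence along which $Y_x$ converges in distribution, in each $C^2(B_K)$, to some $Y(s)=Y_0+D^Ts-s^TAs/2$. It remains to identify the law of $(Y_0,D,A)$.

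By \eqref{eq:gpd}, $Y_0$ is generalized Pareto. Let $y>0$ satisfy $1+\xi y>0$. Conditioning further on $Y_x(0)>y$ replaces $x$ by $x'=x+a(x)y$, and $x'/x\to1$. This does not change the limit law of the normalized Hessian. Hence $Y_0$ and $A$ are independent.

\emph{Step 2: $A$ is positive semidefinite.} Fix a unit vector $v$, and put $\alpha=v^TAv$ and $\beta=v^TD$. If $\alpha<0$, or if $\alpha=0$ and $\beta\neq0$, then $Y(tv)\to\infty$ as $t\to\infty$ or as $t\to-\infty$. By \eqref{eq:marg} and Fatou's lemma, this has probability zero. So almost surely $\alpha\geq0$, and $\beta=0$ when $\alpha=0$. A countable dense set of directions gives the claim.

\emph{Step 3: the position of the peak is uniform.} On $\{\alpha>0\}$, write
\begin{align*}
Y(tv)=H-\alpha(t-\tau)^2/2,\qquad \tau=\beta/\alpha,\quad H=Y_0+\beta^2/(2\alpha).
\end{align*}
The map $(Y_0,\beta,A)\mapsto(H,\tau,A)$ is a homeomorphism from $\{Y_0>0,\alpha>0\}$ onto $\Omega=\{\alpha>0,\ \alpha\tau^2/2<H\}$. Let $\psi$ be continuous with compact support in $\Omega$. For a $C^2$ function $f$, let $\psi[f]$ be the value of $\psi$ at the point corresponding to $\{f(0),\partial_vf(0),-\nabla^2f(0)\}$, and zero if there is no such point. As in the time-change formula of \citet{BS}, stationarity gives the unconditional identity
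\begin{align*}
\E\big(\psi[Y_x(\cdot+tv)]\,1\{Y_x(0)>0\}\big)=\E\big(\psi[Y_x]\,1\{Y_x(-tv)>0\}\big).
\end{align*}
Both integrands vanish unless $X(0)>x$. After division by $\Fb(x)$, both sides are therefore conditional expectations. If $|t|$ is small, depending only on $\psi$, then $Y(-tv)$ is bounded below by a positive constant on the support of $\psi$. Passing to the limit gives $\E\{\psi(H,\tau-t,A)\}=\E\{\psi(H,\tau,A)\}$.

The law of $(H,\tau,A)$ on $\Omega$ thus has zero distributional derivative in $\tau$. The sections of $\Omega$ in $\tau$ are intervals, so given $(H,A)$ the variable $\tau$ is uniform on its section. Hence, given $A$ with $\alpha>0$,
\begin{align}
Y_0=H(1-U^2),\qquad\beta/\sqrt\alpha=U\sqrt{2H},\label{eq:HU}
\end{align}
where $U$ is uniform on $(-1,1)$ and independent of $H$.

\emph{Step 4: identification.} The characteristic function of $\log(1-U^2)$ is
\begin{align*}
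\theta\mapsto\sqrt\pi\,\Gamma(1+i\theta)/\{2\Gamma(3/2+i\theta)\},
\end{align*}
which never vanishes. So in \eqref{eq:HU} the law of $Y_0$ determines that of $H$. At most one bivariate law of the form \eqref{eq:HU} therefore has the generalized Pareto first margin.

Under \eqref{eq:dens}, integration over $z$ shows that $Y_0$ has this margin. Moreover, the density of $(Y_0,Z_1)$ on $\{y>0\}$ is a function of $y+z_1^2/2$, so this pair has the form \eqref{eq:HU}. Using the independence from Step~1, we conclude that given $A$, the pair $(Y_0,v^TD)$ has the law of $(Y_0,\sqrt\alpha\,Z_1)$. By Step~2 this also holds when $\alpha=0$. By spherical symmetry it is the law of $(Y_0,v^TA^{1/2}Z)$. As $v$ is arbitrary, $(Y_0,D,A)$ and $(Y_0,A^{1/2}Z,A)$ have the same characteristic function. This proves \eqref{eq:local}.

Finally, $\Pr\{Y(h)=0\}=0$ for each $h$. Hence $\Pr\{Y_x(h_x)>0\}\to\Pr\{Y(h)>0\}$ whenever $h_x\to h$, which is local uniform convergence. For $\xi=0$, with $\sigma^2=h^TAh$, the limit given $A$ is $\E\{\min(1,e^{\sigma Z_1-\sigma^2/2})\}=2\bar\Phi(\sigma/2)$.
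\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Enlarge $K$ so that $B_K$ contains the averaging ball, and write $e=e(x)$. Markov's inequality gives $\Fb\{(1+t)x\}\leq e\Fb(x)/t$. Let $\mathcal K$ be the set of functions $f$ on $B_{2K}$ with $\|f\|_{2K}\leq C_1$ and with average at most $1-\theta$ over the averaging ball. For suitable $C_1$, \eqref{eq:quant} and \eqref{eq:arf} give
\begin{align*}
\Pr\{X/x\notin\mathcal K\mid X(0)>x\}\leq Ce.
\end{align*}

The set $\mathcal K$ is compact in $C^\infty(B_{2K})$ and does not contain the constant one. By (F1), $f-1$ has no zero of infinite order for $f\in\mathcal K$. By compactness, there are $m\geq1$ and $c>0$ such that
\begin{align*}
\max_{j\leq m,\,|v|=1}|\partial_v^j(f-1)(s)|\geq2c,\qquad f\in\mathcal K,\ s\in B_K.
\end{align*}
Derivatives of order up to $m+1$ are uniformly bounded on $\mathcal K$. We can therefore cover $B_K$ by finitely many balls, not depending on $f$, on each of which some $|\partial_v^j(f-1)|$ with $j\leq m$ stays above $c$. Apply (F3) on each line in direction $v$. For $t<\min(c,1)$ this gives $|\{s\in B_K:|f(s)-1|\leq t\}|\leq Ct^{1/m}$; balls with $j=0$ contribute nothing. Separating the sites where $X>(1+t)x$, we obtain, at $x=x_u$,
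\begin{align*}
\int_{B_K}\chi_u(h)\dd h\leq C(e+t^{1/m}+e/t).
\end{align*}
Taking $t=\sqrt e$ proves the first claim. If $\xi<0$, then $e(x_u)\leq(x_F-x_u)/x_u=(1-u)^{|\xi|+o(1)}$, and Lemma~\ref{lem:iso} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smith}]
We adapt the Gaussian interpolation method of \citet{Slepian} and \citet{Kahane}. Stationarity will replace one of the two Gaussian integrations by parts.

Rescale space so that $r^2=p$, and put $\ell=p\log X$. Then $\ell(s)+|s|^2/2$ is convex. We may assume that $\ell$ is smooth. Indeed, convolution with a compactly supported mollifier preserves this convexity and stationarity. By Jensen's inequality it does not increase $\E(e^{\ell})$, so by Scheff\'e's lemma the mollified $e^{\ell(s)}$ converges in $L^1$. Convexity gives
\begin{align*}
e^{\ell(v)}+e^{\ell(-v)}\geq2e^{\ell(0)-1/2}\cosh\{\partial_v\ell(0)\},\qquad|v|=1,
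\end{align*}
and so $\E\{e^{\ell(0)}|\nabla\ell(0)|\}<\infty$.

For $q>1$ or $q<0$, let $\Psi(z)=(\sum_je^{qz_j})^{1/q}$ and $\pi_j=e^{qz_j}/\sum_ie^{qz_i}$. With subscripts denoting partial derivatives,
\begin{align}
\Psi_j=\Psi\pi_j\leq e^{z_j},\qquad\Psi_{ij}=(1-q)\Psi\pi_i\pi_j\ \ (i\neq j),\qquad\sum_i\Psi_{ij}=\Psi_j.\label{eq:Psi}
\end{align}
In particular $|\Psi_{ij}|\leq C\min(e^{z_i},e^{z_j})$. Together with the moment bound above, this justifies the differentiations and expectations that follow.

Let $G\sim N(0,I)$ be independent of $X$, and put
\begin{align*}
z_j=\log w_j+\ell(\lambda s_j)+\mu G^Ts_j-\mu^2|s_j|^2/2,\qquad H(\lambda,\mu)=\E\{\Psi(z)\}.
\end{align*}
Write $g_j=\nabla\ell(\lambda s_j)$. By stationarity, $\E\{\Psi_j(z)\}$ is unchanged when $\ell$ is translated. Differentiating in the direction $s_j$ gives $\E(\sum_i\Psi_{ij}\,s_j^Tg_i)=0$. Using \eqref{eq:Psi}, we obtain
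\begin{align*}
\partial_\lambda H=\E\sum_j\Psi_j\,s_j^Tg_j=\E\sum_{i,j}\Psi_{ij}\,s_j^T(g_j-g_i)=\E\sum_{i<j}\Psi_{ij}(s_j-s_i)^T(g_j-g_i).
\end{align*}
Gaussian integration by parts gives
\begin{align*}
\partial_\mu H=\mu\,\E\sum_{i,j}\Psi_{ij}(s_i^Ts_j-|s_j|^2)=-\mu\,\E\sum_{i<j}\Psi_{ij}|s_j-s_i|^2.
\end{align*}
Along the path $\lambda=\cos\theta$, $\mu=\sin\theta$, $0<\theta<\pi/2$, we therefore have
\begin{align*}
\frac{\mathrm dH}{\mathrm d\theta}=-\mu\,\E\sum_{i<j}\Psi_{ij}\big\{(s_j-s_i)^T(g_j-g_i)+\lambda|s_j-s_i|^2\big\}.
\end{align*}
The term in braces is nonnegative, because $\nabla\ell(s)+s$ is the gradient of a convex function. By \eqref{eq:Psi}, $H(1,0)\leq H(0,1)$ for $q>1$, and the reverse holds for $q<0$.

Now let $q\to\infty$ or $q\to-\infty$, so that $\Psi(z)$ tends to $\max_je^{z_j}$ or $\min_je^{z_j}$. Then $H(1,0)$ tends to the left side of the corresponding inequality. Since $\varphi_1(t)e^{t^Ts_j-|s_j|^2/2}=\varphi_1(t-s_j)$, $H(0,1)$ tends to the right side.
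\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smith}]
Convexity gives $X(h)X(-h)\geq X(0)^2e^{-|h|^2/r^2}$. So $X(0)>xe^{|h|^2/(2r^2)}$ implies that $X(h)>x$ or $X(-h)>x$. Since $\chi_u(h)=\chi_u(-h)$, we get $2\chi_u(h)\geq\Fb\{x_ue^{|h|^2/(2r^2)}\}/\Fb(x_u)$. Regular variation of $\Fb$ gives the first claim.

Let $X^{(n)}$ be the pointwise maximum of $n$ independent copies of $X$. A maximum of convex functions is convex, so Theorem~\ref{thm:smith} applies to $X^{(n)}$ for $p<1/\xi$. Moments of order $p$ of normalized maxima converge to those of the Fr\'echet limit \citep[Proposition 2.1]{Resnick}. Applied to $\max_jz_j^{-\xi}X(s_j)$ and to $X(0)$, this gives
\begin{align*}
\frac{\E\{\max_jz_j^{-p\xi}X^{(n)}(s_j)^p\}}{\E\{X^{(n)}(0)^p\}}\to V(z)^{p\xi},\qquad n\to\infty.
\end{align*}
Apply the first inequality of Theorem~\ref{thm:smith} and let $p\uparrow1/\xi$, to obtain the bound on $V$.

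For a nonempty set $I\subset\{1,\ldots,k\}$, let $\theta_I=\lim_x\Pr\{\max_{j\in I}X(s_j)>x\}/\Fb(x)$. By inclusion--exclusion,
\begin{align*}
\frac{\E\{\min_jX^{(n)}(s_j)^p\}}{\E\{X^{(n)}(0)^p\}}\to\sum_I(-1)^{|I|+1}\theta_I^{p\xi}.
\end{align*}
The limit tends to $\chi^{1:k}$ as $p\uparrow1/\xi$. The second inequality of Theorem~\ref{thm:smith} gives the bound on $\chi^{1:k}$.

For equality, let $N$ place independent masses with survivor function $x^{-1/\xi}$, $x\geq1$, at the points of a unit-rate Poisson process. The vector $\{X(s_j)\}_{j\leq k}$ is infinitely divisible. For large $x$, its L\'evy measure assigns mass $x^{-1/\xi}\int\max_j\{\varphi_r(t-s_j)^{1/\xi}/z_j\}\dd t$ to the set $\{y:\max_jz_j^{-\xi}y_j>x\}$. An infinitely divisible vector with regularly varying L\'evy measure is regularly varying with the same limit measure \citep{HL06}. Since $\varphi_r^{1/\xi}$ is proportional to $\varphi_{r\sqrt\xi}$, equality holds for $V$, and hence for $\chi^{1:k}$.
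\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Balkema and Embrechts(2007)]{BE} Balkema, G. and Embrechts, P. (2007). \emph{High Risk Scenarios and Extremes}. European Mathematical Society.
\bibitem[Balkema and Nolde(2010)]{BN} Balkema, G. and Nolde, N. (2010). Asymptotic independence for unimodal densities. \emph{Adv. Appl. Probab.} 42.
\bibitem[Basrak and Segers(2009)]{BS} Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119.
\bibitem[Brudnyi and Ganzburg(1973)]{BG} Brudnyi, Yu. and Ganzburg, M. (1973). On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.} 7.
\bibitem[Campbell et al.(2026)]{Campbell} Campbell, R., Di Bernardino, E. and Opitz, T. (2026). Analysis of spatial extreme events via excursion set geometry. arXiv:2611.39846.
\bibitem[Carbery et al.(1999)]{CCW} Carbery, A., Christ, M. and Wright, J. (1999). Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} 12.
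\bibitem[Cotsakis et al.(2024)]{CDO} Cotsakis, R., Di Bernardino, E. and Opitz, T. (2024). On the spatial extent of extreme threshold exceedances. arXiv:2411.02399.
\bibitem[Crum(1956)]{Crum} Crum, M. M. (1956). On positive-definite functions. \emph{Proc. London Math. Soc.} 6.
\bibitem[de Haan and Ferreira(2006)]{dHF} de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\bibitem[Engelke et al.(2019)]{EOW} Engelke, S., Opitz, T. and Wadsworth, J. (2019). Extremal dependence of random scale constructions. \emph{Extremes} 22.
\bibitem[Hazra et al.(2025)]{HHB} Hazra, A., Huser, R. and Bolin, D. (2025). Efficient modeling of spatial extremes over large geographical domains. \emph{J. Comput. Graph. Statist.} 34.
\bibitem[H\"ormander(1990)]{Hormander} H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential Operators I}, 2nd edition. Springer.
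\bibitem[Hult and Lindskog(2002)]{HL02} Hult, H. and Lindskog, F. (2002). Multivariate extremes, aggregation and dependence in elliptical distributions. \emph{Adv. Appl. Probab.} 34.
\bibitem[Hult and Lindskog(2006)]{HL06} Hult, H. and Lindskog, F. (2006). On regular variation for infinitely divisible random vectors and additive processes. \emph{Adv. Appl. Probab.} 38.
\bibitem[Huser et al.(2025)]{HOW} Huser, R., Opitz, T. and Wadsworth, J. L. (2025). Modeling of spatial extremes in environmental data science: time to move away from max-stable processes. \emph{Environ. Data Sci.} 4.
\bibitem[Huser and Wadsworth(2019)]{HW} Huser, R. and Wadsworth, J. L. (2019). Modeling spatial processes with unknown extremal dependence class. \emph{J. Amer. Statist. Assoc.} 114. arXiv:1703.06031.
\bibitem[Kac and Slepian(1959)]{KS} Kac, M. and Slepian, D. (1959). Large excursions of Gaussian processes. \emph{Ann. Math. Statist.} 30.
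\bibitem[Kahane(1986)]{Kahane} Kahane, J.-P. (1986). Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens. \emph{Israel J. Math.} 55.
\bibitem[Krupskii et al.(2018)]{KHG} Krupskii, P., Huser, R. and Genton, M. G. (2018). Factor copula models for replicated spatial data. \emph{J. Amer. Statist. Assoc.} 113.
\bibitem[Ledford and Tawn(1996)]{LT} Ledford, A. W. and Tawn, J. A. (1996). Statistics for near independence in multivariate extreme values. \emph{Biometrika} 83.
\bibitem[Lindgren(1972)]{Lindgren} Lindgren, G. (1972). Local maxima of Gaussian fields. \emph{Ark. Mat.} 10.
\bibitem[Mourtada(2023)]{Mourtada} Mourtada, J. (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.
\bibitem[Resnick(1987)]{Resnick} Resnick, S. I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.
\bibitem[Shi et al.(2024)]{Shi} Shi, M., Zhang, L., Risser, M. D. and Shaby, B. A. (2024). Spatial scale-aware tail dependence modeling for high-dimensional spatial extremes. arXiv:2412.07957.
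\bibitem[Slepian(1962)]{Slepian} Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} 41.
\bibitem[Smith(1990)]{Smith} Smith, R. L. (1990). Max-stable processes and spatial extremes. Unpublished manuscript.
\bibitem[Strokorb et al.(2026)]{SOF} Strokorb, K., Oesting, M. and de Fondeville, R. (2026). Domain-scaled regular variation. Preprint, as described by Campbell et al.\ (2026).
\bibitem[Vitale(1996)]{Vitale} Vitale, R. A. (1996). The Wills functional and Gaussian processes. \emph{Ann. Probab.} 24.
\bibitem[Wadsworth et al.(2017)]{WTDE} Wadsworth, J. L., Tawn, J. A., Davison, A. C. and Elton, D. M. (2017). Modelling across extremal dependence classes. \emph{J. R. Stat. Soc. B} 79.
\end{thebibliography}

\end{document}
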